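\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}

\title[On attainable measures]{On attainable measures: a short proof of
  the Kurlberg--Wigman classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The directions of the lattice points on a circle about the origin
  define a probability measure, and weak limits of such measures are
  called {\em attainable}. Kurlberg and Wigman determined the set of
  values taken by the first two non-trivial Fourier coefficients of
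  attainable measures: an explicit region together with infinitely many
  spikes.

  We give a short proof of their entire classification, which also
  yields Sartori's theorem that the spikes have analytic upper
  boundaries. The main point is that all the spikes are governed by
  the chords of a single concave curve.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n\ge 1$ is a sum of two squares. We write $\Lambda_{n}$
for the set of Gaussian integers of norm $n$, and
$$
\mu_{n}:=\frac{1}{|\Lambda_{n}|}\sum_{\lambda\in\Lambda_{n}}
\delta_{\lambda/\sqrt{n}}
$$
for the distribution of their directions.

\begin{definition}
  A probability measure on the unit circle is {\bf attainable} if it is
  the weak limit of a sequence $\mu_{n_{j}}$, and {\bf square free
  attainable} if the $n_{j}$ can be taken square free.
\end{definition}

An attainable $\mu$ is preserved by $z\mapsto iz$ and by
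$z\mapsto\bar z$, so the coefficients $\hat\mu(k):=\int z^{-k}d\mu(z)$
are real, and vanish for $4\nmid k$. Our subject is the set
$$
\Ac_{2}:=\{(\hat\mu(4),\hat\mu(8)):\ \mu\text{ attainable}\},
$$
which was determined by Kurlberg and Wigman \cite{KW}. Their
classification consists of three theorems, and we shall prove all three.
Put $\Mcc(x):=\max\left(x^{4},(2|x|-1)^{2}\right)$ and
$$
\Rc:=\{(x,y):\ |x|\le 1,\ 2x^{2}-1\le y\le\Mcc(x)\}.
$$

\begin{thm}[\cite{KW}]
\label{thm:region}
Every $(x,y)\in\Ac_{2}$ with $|x|>1/3$ lies in $\Rc$. Conversely,
$\Rc\subseteq\Ac_{2}$.
\end{thm}

\subsection{The square free case}
Let $\Ac_{2}^{0}\subseteq\Ac_{2}$ consist of the points that come from
square free attainable measures. Here no condition on $x$ is needed.

\begin{thm}[\cite{KW}]
\label{thm:sqfree}
We have $\Ac_{2}^{0}=\Rc$.
\end{thm}

\subsection{The spikes for $|\hat\mu(4)|\le\frac13$}
For an integer $A\ge 2$ let
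$$
G_{A}(t):=\frac{\sin At}{A\sin t}
=\frac1A\sum_{j=0}^{A-1}e^{i(A-1-2j)t},
\qquad
C_{A}(t):=\frac{\cos At}{\cos t},
$$
so that $G_{A}(2t)=G_{A}(t)C_{A}(t)$. As
$(\log C_{A})'=\tan t-A\tan At$ is negative on $(0,\frac{\pi}{2A})$, the
function $C_{A}$ is a decreasing bijection from $[0,\frac{\pi}{2A})$ to
$(0,1]$. We may therefore define $F_{A}$ on $(0,1]$ by
\begin{equation}
\label{eq:F def}
F_{A}(C_{A}(t))=G_{A}(2t),\qquad 0\le t<\frac{\pi}{2A};
\end{equation}
for example, $F_{3}(X)=X(X+2)/3$. To an odd integer $N\ge 3$ with least
prime factor $p$ we attach the pair of {\em spikes}
$$
\Dc_{N}:=\left\{(x,y):\ 0<|x|\le 1/N,\
2N^{2}x^{2}-1\le y\le F_{p}(N|x|)\right\}.
$$

\begin{thm}[cf.\ \cite{KW,Sartori}]
\label{thm:spikes}
We have
\begin{equation}
\label{eq:classification}
\Ac_{2}=\Rc\cup\bigcup_{N\ge 3\text{ odd}}\Dc_{N}.
\end{equation}
Each $F_{A}$ is analytic on $(0,1]$, with $X^{4/3}\le F_{A}(X)\le X$ and
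$F_{A}'(1)=4/3$. In particular, $(x,1)\in\Ac_{2}$ if and only if $x=0$
or $x=\pm\frac{1}{2k+1}$ for an integer $k\ge 0$.
\end{thm}

In \cite{KW} this result is phrased in terms of ``cornered domains''. To
recover that form, take $N=2k+1$ and
$$
f_{1;k}(x):=\max(0,2N^{2}x^{2}-1),\qquad f_{2;k}(x):=F_{p}(Nx).
$$
These are continuous, piecewise analytic maps from $(0,1/N]$ to $[0,1]$.
Both equal $1$ at $x=1/N$, and elsewhere
$f_{1;k}(x)<(Nx)^{2}<f_{2;k}(x)$. The part of $\Dc_{N}$ below the
$x$-axis already lies in $\Rc$. Thus, within the strip $0<x<1/3$, the
set $\Ac_{2}$ is the union of the domains $f_{1;k}(x)\le y\le
f_{2;k}(x)$, $k\ge 1$, and the region $2x^{2}-1\le y\le(2x-1)^{2}$.

\subsection{Discussion}
Attainable measures enter the work of Krishnapur, Kurlberg and Wigman
\cite{KKW} on the nodal length of random toral eigenfunctions, and the
classification was later used in \cite[Appendix~B]{KLR} to exhibit
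quantum limits that are not attainable. In \cite{KW} the function
$f_{2;k}$ is obtained as a maximum over the factorizations of $2k+1$,
and is shown to be piecewise analytic. Its analyticity, suggested there,
was proved by Sartori \cite{Sartori}. (We have seen only the abstract of
\cite{Sartori}, and claim no priority for the formula for $f_{2;k}$
above.)

The framework of our proof is that of Kurlberg and Wigman. We take from
them the reduction to products (Section~\ref{sec:NT}), the constructions
of attainable points, the set $\Bc$ below, the division of the angles
into three ranges, the comparison of $G_{A}$ with a fixed kernel by
rescaling, and the idea of using convexity in logarithmic coordinates.
Everything we use from \cite{KW} is proved again here.

The simplification concerns the inclusion $\subseteq$ in
\eqref{eq:classification}, which accounts for most of the work in
\cite{KW}. We observe that $\log G_{A}(t)/\log C_{A}(t)$ is the slope of
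a chord of the curve
$$
s\mapsto\left(\log\frac{1}{\cos s},\ \log\frac{s}{\sin s}\right),
$$
which {\em does not depend on $A$}, and that the concavity of this curve
amounts to an elementary inequality of Wilker \cite{Wilker}. The concavity is
formally the limiting case $A=\infty$ of the convexity lemma of
\cite[Appendix~B]{KW}, whose proof requires series with zeta values as
coefficients and explicit Taylor estimates. It turns out that the
limiting case is all one needs. It also gives the bound $y\le x^{4}$
behind Theorem~\ref{thm:region}, and since it compares different values
of $A$, it removes the optimization over factorizations. Two smaller
changes are that a uniform bound $|G_{A}|\le 1/4$ replaces the case
analysis of \cite[Appendix~A]{KW}, and that Cauchy--Schwarz replaces an
argument with Lagrange multipliers. (References to parts of \cite{KW}
follow the arXiv version.)

\subsection{Outline}
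Section~\ref{sec:NT} contains all the arithmetic, namely unique
factorization in $\Z[i]$ and Hecke's theorem on the angles of Gaussian
primes. Theorem~\ref{thm:region} is proved in Section~\ref{sec:region},
along with three auxiliary lemmas. The same tools give
Theorem~\ref{thm:spikes} in Section~\ref{sec:spikes}, and
Theorem~\ref{thm:sqfree} in Section~\ref{sec:sqfree}.

\section{Arithmetic background}
\label{sec:NT}

For a prime $p\equiv 1\bmod 4$, let $\varpi_{p}$ be the Gaussian integer
of norm $p$ with $0<\arg\varpi_{p}<\pi/4$, and put
$\theta_{p}:=4\arg\varpi_{p}$. Hecke \cite{Hecke} proved that the
$\theta_{p}$ are equidistributed in $[0,\pi]$. We only use that every
non-empty open subinterval of $[0,\pi]$ contains $\theta_{p}$ for
infinitely many $p$.

Points of $\R^{2}$ will be multiplied coordinate by coordinate. Let
$$
\gamma_{A}(t):=(G_{A}(t),G_{A}(2t)),
$$
and let $\Gamma$ be the set of finite products of points $\gamma_{A}(t)$
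with $A\ge 2$ and $t\in\R$. The products that involve only $A=2$ form a
subset $\Gamma^{0}$. Note that $\gamma_{2}(t)=(\cos t,\cos 2t)$ traces
the parabola $y=2x^{2}-1$, $|x|\le 1$.

\begin{prop}
\label{prop:products}
The sets $\Ac_{2}$ and $\Ac_{2}^{0}$ are the closures of $\Gamma$ and
$\Gamma^{0}$ respectively. In particular, both are closed under
multiplication, contain the parabola, and are invariant under
$(x,y)\mapsto(-x,y)$.
\end{prop}

\begin{proof}
A sum of two squares has the form $n=2^{a}m^{2}\prod p^{e_{p}}$, where
the primes $p$ are $1\bmod 4$ and the prime factors of $m$ are
$3\bmod 4$. By unique factorization, the elements of $\Lambda_{n}$ are,
without repetition,
$$
\lambda=i^{l}(1+i)^{a}m\prod_{p}
\varpi_{p}^{\,e_{p}-j_{p}}\overline{\varpi}_{p}^{\,j_{p}},
\qquad 0\le l\le 3,\quad 0\le j_{p}\le e_{p}.
$$
Here $(\lambda/\sqrt n)^{4}=(-1)^{a}\prod
e^{i(e_{p}-2j_{p})\theta_{p}}$. Since $\gamma_{2}(\pi)=(-1,1)$,
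averaging over $\lambda$ gives
\begin{equation}
\label{eq:mu n}
(\hat\mu_{n}(4),\hat\mu_{n}(8))
=\gamma_{2}(\pi)^{a}\prod_{p}\gamma_{e_{p}+1}(\theta_{p})\in\Gamma.
\end{equation}
Conversely, in a product $\prod\gamma_{A_{i}}(t_{i})$ we may take
$t_{i}\in[0,\pi]$, as $\gamma_{A}$ is even and $2\pi$-periodic. Choosing
distinct (and arbitrarily large) primes $p_{i}$ with $\theta_{p_{i}}$
close to $t_{i}$, we approximate the product by the point
\eqref{eq:mu n} with $n=\prod p_{i}^{A_{i}-1}$. So the points
\eqref{eq:mu n} are dense in $\Gamma$, and their closure is $\Ac_{2}$
by the weak compactness of the set of probability measures on the
circle. For $\Ac_{2}^{0}$ the argument is the same, with all $e_{p}=1$
and all $A_{i}=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:region}: the region $|x|>\frac13$}
\label{sec:region}

\subsection{Three auxiliary lemmas}
Let
\begin{align*}
\Pc&:=\{(x,y):\ 2x^{2}-1\le y\le 1\}\subseteq[-1,1]^{2},\\
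\Bc&:=\{(x,y)\in\Pc:\ y\le 0,\text{ or }y>0\text{ and }
2|x|+\sqrt y\le 1\}\subseteq\Rc.
\end{align*}
The set $\Pc$ is convex, and $\gamma_{A}(t)$ is the average of the
points $\gamma_{2}((A-1-2j)t)$, $0\le j<A$. Hence
$\gamma_{A}(t)\in\Pc$. The following lemmas are proved in
Sections~\ref{sec:easy lemmas} and~\ref{sec:chords}.

\begin{lem}
\label{lem:absorb}
We have $\Pc\cdot\Pc\subseteq\Pc$ and $\Bc\cdot\Pc\subseteq\Bc$. In
particular, $\Gamma\subseteq\Pc$.
\end{lem}

\begin{lem}
\label{lem:quarter}
If $A\ge 5$ and $\frac{\pi}{A}\le t\le\pi-\frac{\pi}{A}$, then
$|G_{A}(t)|\le\frac14$.
\end{lem}

\begin{lem}
\label{lem:chords}
For $A\ge 2$ and $0<X\le 1$ we have $F_{A}(X)=X^{\kappa_{A}(X)}$, where
the exponent $\kappa_{A}(X)\in[1,\frac43]$ is non-decreasing in each of
$A$ and $X$, and tends to $\frac43$ as $X\to 1$.
\end{lem}

\subsection{Proof of the first assertion, assuming the lemmas}

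\begin{prop}
\label{prop:types}
If $(x,y)\in\Gamma\setminus\Bc$, then $(|x|,y)$ is a finite product of
points of the following two types:
\begin{enumerate}
\item[(I)] $(X,Y)\in\Pc$ with $0<X\le 1$ and $0<Y\le X^{4}$;
\item[(II)] $(X/A,F_{A}(X))$ with $0<X\le 1$ and $A\ge 3$ odd.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\gamma_{4}(t)=\gamma_{2}(t)\gamma_{2}(2t)$, we can write $(x,y)$
as a product of points $\gamma_{A}(t)$ with $A\ne 4$. Let
$(\xi,\eta)=\gamma_{A}(t)$ be one of them. By Lemma~\ref{lem:absorb} it
lies outside $\Bc$; in particular $\eta>0$. As $G_{A}$ is even and
$G_{A}(\pi-t)=(-1)^{A-1}G_{A}(t)$, we may assume that
$0\le t\le\frac{\pi}{2}$, at the cost of changing the sign of $\xi$.

Suppose first that $t<\frac{\pi}{2A}$, and put $c=C_{A}(t)$. By
Lemma~\ref{lem:chords}, $\xi c=\eta=F_{A}(c)\ge c^{4/3}$. Hence
$0<c\le\xi^{3}$ and $\eta\le\xi^{4}$, so the factor is of type (I).

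Suppose next that $t=\frac{\pi}{2}-\tau$ with
$0\le\tau<\frac{\pi}{2A}$. Then $\eta=(-1)^{A-1}G_{A}(2\tau)$, so $A$
must be odd. For odd $A$ we have
\begin{equation}
\label{eq:type II}
\gamma_{A}\left(\tfrac{\pi}{2}-\tau\right)=(\pm X/A,F_{A}(X)),
\qquad X=C_{A}(\tau),
\end{equation}
and $(|\xi|,\eta)$ is of type (II).

The remaining range $\frac{\pi}{2A}\le t\le\frac{\pi}{2}-\frac{\pi}{2A}$
cannot occur. Indeed, there $\eta>0$ means $\sin 2At>0$, which forces
$t>\frac{\pi}{A}$. Thus $\frac{\pi}{A}<\frac{\pi}{2}-\frac{\pi}{2A}$,
that is $A>3$, and so $A\ge 5$. Lemma~\ref{lem:quarter} now applies to
both $t$ and $2t$. It gives $2|\xi|+\sqrt\eta\le\frac12+\frac12$,
contradicting $(\xi,\eta)\notin\Bc$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:region}]
As $\Rc$ is closed and the condition $|x|>1/3$ is open, it suffices to
treat $(x,y)\in\Gamma$, and we may assume that $(x,y)\notin\Bc$. A
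factor of type (II) would force $|x|\le 1/3$. So all the factors are of
type (I), whence $y\le x^{4}$. Since also $(x,y)\in\Pc$, we get
$(x,y)\in\Rc$.
\end{proof}

\subsection{Proof of the second assertion: filling in by parabolas}
\label{sec:fill}

\begin{lem}
\label{lem:fill}
Let $E$ be $\Ac_{2}$ or $\Ac_{2}^{0}$. Suppose that $E$ contains the
graph of a continuous function $f:(0,a]\to\R$ with $f(a)=1$. Then $E$
contains all $(x,y)$ with $0<|x|\le a$ and
$2x^{2}/a^{2}-1\le y\le f(|x|)$.
\end{lem}

\begin{proof}
We may take $x>0$. For $x\le s\le a$ the point
$$
(s,f(s))\cdot\left(x/s,\ 2x^{2}/s^{2}-1\right)
$$
lies in $E$ and has first coordinate $x$. Its second coordinate moves
continuously from $f(x)$ to $2x^{2}/a^{2}-1$ as $s$ goes from $x$ to
$a$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:region}]
We show that in fact $\Rc\subseteq\Ac_{2}^{0}$. For $0<x\le 1$ and
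$m\ge 1$, the set $\Ac_{2}^{0}$ contains
$$
\left(x^{1/m},\,2x^{2/m}-1\right)^{m}=\left(x,\,(2x^{2/m}-1)^{m}\right).
$$
This point equals $(x,(2x-1)^{2})$ for $m=2$, and tends to $(x,x^{4})$
as $m\to\infty$. Lemma~\ref{lem:fill}, with $f=\Mcc$ and $a=1$, gives
all points of $\Rc$ with $x\ne 0$, and these are dense in $\Rc$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:absorb} and \ref{lem:quarter}}
\label{sec:easy lemmas}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
Let $(x_{1},y_{1}),(x_{2},y_{2})\in\Pc$. Their product is in $\Pc$,
because $y_{1}y_{2}\le 1$ and
$$
4x_{1}^{2}x_{2}^{2}\le(1+y_{1})(1+y_{2})+(1-y_{1})(1-y_{2})
=2(1+y_{1}y_{2}).
$$
Now let $(x_{1},y_{1})\in\Bc$. If $y_{1}y_{2}\le 0$ there is nothing
more to prove. If $y_{1},y_{2}>0$, then
$2|x_{1}x_{2}|+\sqrt{y_{1}y_{2}}\le 2|x_{1}|+\sqrt{y_{1}}\le 1$. If
$y_{1},y_{2}<0$, then Cauchy--Schwarz and the definition of $\Pc$ give
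\[
2|x_{1}x_{2}|+\sqrt{y_{1}y_{2}}
\le(2x_{1}^{2}-y_{1})^{1/2}(2x_{2}^{2}-y_{2})^{1/2}\le 1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quarter}]
By symmetry we may take $t\le\pi/2$. Put $s=At/5\ge\pi/5$. If
$s\ge\pi/2$, then $A\sin t\ge 2At/\pi\ge 5$ and we are done. Otherwise
$A\sin t\ge 5\sin s$ by the concavity of the sine, so that
$|G_{A}(t)|\le|G_{5}(s)|$. Now $-1\le\cos 2s\le\frac12$, and therefore
\[
5G_{5}(s)=1+2\cos 2s+2\cos 4s
=\left(2\cos 2s+\tfrac12\right)^{2}-\tfrac54
\in\left[-\tfrac54,1\right].\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:chords}: chords of a concave curve}
\label{sec:chords}
We need Wilker's inequality \cite{Wilker}
\begin{equation}
\label{eq:Wilker}
\frac{\sin^{2}s}{s^{2}}+\frac{\tan s}{s}\ge 2,\qquad 0<s<\frac{\pi}{2},
\end{equation}
and we recall a known short derivation. By H\"older's inequality,
$$
s=\int_{0}^{s}(\cos r)^{2/3}(\cos r)^{-2/3}\,dr
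\le(\sin s)^{2/3}(\tan s)^{1/3},
$$
which is the Mitrinovi\'c--Adamovi\'c inequality. It says that the two
terms on the left of \eqref{eq:Wilker} have product at least $1$, so
their sum is at least $2$.

\begin{proof}[Proof of Lemma \ref{lem:chords}]
For $0<s<\pi/2$ let
$$
u(s):=\log\frac{1}{\cos s},\qquad v(s):=\log\frac{s}{\sin s}.
$$
As $u'=\tan s>0$, the curve $(u(s),v(s))$ is a graph, traversed from
left to right, with slope
$$
w(s):=\frac{v'(s)}{u'(s)}=\left(\frac1s-\cot s\right)\cot s.
$$
This is positive and tends to $1/3$ as $s\to 0$. Moreover, by
\eqref{eq:Wilker},
$$
w'(s)=-\frac{\cos s}{\sin^{3}s}
\left(\frac{\sin^{2}s}{s^{2}}+\frac{\tan s}{s}-2\right)\le 0.
$$
Hence the graph is concave, and its chords have slopes in $[0,\frac13]$.

Let $X=C_{A}(t)$ with $0<t<\frac{\pi}{2A}$. Then
$$
-\log X=u(At)-u(t),\qquad -\log G_{A}(t)=v(At)-v(t).
$$
Since $F_{A}(X)=XG_{A}(t)$, we have $F_{A}(X)=X^{\kappa_{A}(X)}$ with
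\begin{equation}
\label{eq:chord}
\kappa_{A}(X):=1+\frac{v(At)-v(t)}{u(At)-u(t)}.
\end{equation}
The fraction is the slope of a chord. Thus
$1\le\kappa_{A}(X)\le\frac43$, and $\kappa_{A}(X)\to\frac43$ as
$t\to 0$, that is, as $X\to 1$. We set $\kappa_{A}(1):=\frac43$.

For the monotonicity, let $A\le A'$ and $X\le X'<1$, and write
$X'=C_{A'}(t')$ with $0<t'<\frac{\pi}{2A'}$. From
$C_{A}(t')\ge C_{A'}(t')\ge C_{A}(t)$ we get $t'\le t$. Consequently
$$
\cos A't'=X'\cos t'\ge X\cos t=\cos At,
$$
and $A't'\le At$ as well. So on passing from $(A,X)$ to $(A',X')$,
neither end of the chord in \eqref{eq:chord} moves to the right. By
concavity, its slope does not decrease.
\end{proof}

\section{Proof of Theorem \ref{thm:spikes}: the spikes}
\label{sec:spikes}

\begin{proof}
We begin with the properties of $F_{A}$. The bounds and the value of
$F_{A}'(1)$ follow at once from Lemma~\ref{lem:chords}. Both $C_{A}(t)$
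and $G_{A}(2t)$ are analytic functions of $t^{2}$ for
$0\le t<\frac{\pi}{2A}$. The derivative of $C_{A}$ with respect to
$t^{2}$ is negative throughout this range (at $t=0$ it equals
$(1-A^{2})/2$). So $F_{A}$ is analytic on $(0,1]$, by \eqref{eq:F def}
and the inverse function theorem.

Next we prove the inclusion $\supseteq$ in \eqref{eq:classification}. We
already know that $\Rc\subseteq\Ac_{2}$. Let $N\ge 3$ be odd, with least
prime factor $p$. By \eqref{eq:type II} and symmetry, $\Ac_{2}$ contains
$(X/p,F_{p}(X))$ for all $0<X\le 1$. It also contains $(p/N,1)$: this is
clear for $N=p$, and otherwise we take $A=N/p$ and $\tau=0$ in
\eqref{eq:type II}. Multiplying, we find that $\Ac_{2}$ contains the
graph of $F_{p}(Nx)$ over $(0,1/N]$, and Lemma~\ref{lem:fill} gives
$\Dc_{N}\subseteq\Ac_{2}$.

For the inclusion $\subseteq$, note that the right side of
\eqref{eq:classification} is closed. Indeed, in $\{x\ne 0\}$ it is a
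locally finite union of relatively closed subsets of $[-1,1]^{2}$, and
$\Rc$ contains the whole segment $\{0\}\times[-1,1]$. It is thus enough
to consider $(x,y)\in\Gamma\setminus\Bc$. By
Proposition~\ref{prop:types},
$$
(|x|,y)=\prod_{i}(X_{i}/N_{i},\,Y_{i}),\qquad 0<X_{i},Y_{i}\le 1,
$$
where $N_{i}=1$ and $Y_{i}\le X_{i}^{4}$ for the factors of type (I),
while $N_{i}\ge 3$ is odd and $Y_{i}=F_{N_{i}}(X_{i})$ for those of type
(II). Put $N=\prod N_{i}$ and $X=\prod X_{i}=N|x|$.

If $N=1$, then $y\le x^{4}$ and $(x,y)\in\Rc$ as before. Otherwise let
$p$ be the least prime factor of $N$, and let $\kappa=\kappa_{p}(X)$.
Then
$$
Y_{i}\le X_{i}^{\kappa}\qquad\text{for every }i.
$$
For type (I) this holds because $\kappa\le 4$. For type (II) it follows
from the monotonicity in Lemma~\ref{lem:chords}, as $N_{i}\ge p$ and
$X_{i}\ge X$. Taking the product over $i$ gives
$$
y\le X^{\kappa}=F_{p}(N|x|).
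$$
Further, every $(X_{i},Y_{i})$ lies in $\Pc$: for type (I) by
definition, and for type (II) because
$Y_{i}\ge X_{i}^{4/3}\ge X_{i}^{2}\ge 2X_{i}^{2}-1$. By
Lemma~\ref{lem:absorb} we have $(X,y)\in\Pc$, that is,
$y\ge 2N^{2}x^{2}-1$. Hence $(x,y)\in\Dc_{N}$, which proves
\eqref{eq:classification}.

Finally, $\Rc$ meets the line $y=1$ exactly at $x=0,\pm 1$. Since
$F_{p}(X)\le X$ and $F_{p}(1)=1$, the set $\Dc_{N}$ meets it exactly at
$x=\pm 1/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:sqfree}: the square free case}
\label{sec:sqfree}

\begin{proof}
The inclusion $\Rc\subseteq\Ac_{2}^{0}$ was shown in
Section~\ref{sec:fill}. As $\Rc$ is closed, it remains to check that it
contains every point $(x,y)=\prod(x_{i},2x_{i}^{2}-1)$ of $\Gamma^{0}$.
If $2x_{i}^{2}-1\le 0$ for some $i$, then $(x,y)\in\Bc\subseteq\Rc$ by
Lemma~\ref{lem:absorb}. Otherwise $0<2x_{i}^{2}-1\le x_{i}^{4}$ for all
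$i$, so that $y\le x^{4}$. Together with $(x,y)\in\Pc$, this gives
$(x,y)\in\Rc$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Hecke}
E.~Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen
zur Verteilung der Primzahlen}, I, Math. Z. \textbf{1} (1918), 357--376;
II, Math. Z. \textbf{6} (1920), 11--51.

\bibitem{KKW}
M.~Krishnapur, P.~Kurlberg and I.~Wigman, \emph{Nodal length
fluctuations for arithmetic random waves}, Ann. of Math. (2)
\textbf{177} (2013), 699--737.

\bibitem{KLR}
P.~Kurlberg, S.~Lester and L.~Rosenzweig, \emph{Superscars for
arithmetic point scatterers II}, Forum Math. Sigma \textbf{11} (2023);
arXiv:1910.04262.

\bibitem{KW}
P.~Kurlberg and I.~Wigman, \emph{On probability measures arising from
lattice points on circles}, Math. Ann. \textbf{367} (2017), 1057--1098;
arXiv:1501.01995.

\bibitem{Sartori}
A.~Sartori, \emph{On the fractal structure of attainable probability
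measures}, Bull. Pol. Acad. Sci. Math. \textbf{66} (2018), 123--133.

\bibitem{Wilker}
J.~B.~Wilker, \emph{Problem E3306}, Amer. Math. Monthly \textbf{96}
(1989), 55.

\end{thebibliography}

\end{document}
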